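\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{About Twice the Time Is Enough for\\Telephone Multicast in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In directed telephone multicast, a message must travel from the root of a digraph to $k$ terminals in as few rounds as possible, and each informed vertex may call one out-neighbor per round. On general digraphs the problem is NP-hard to approximate within $o(\log k)$. Kamali and Seyed-Javadi recently gave an $O(\log^2 k)$ approximation for planar digraphs and asked whether $O(\log k)$, or even a constant, is possible.

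We give a deterministic polynomial-time $(2+\epsilon)$ approximation for planar digraphs, for every fixed $\epsilon>0$. The algorithm solves no linear program, and it extends to $k$-multicast, where any $k$ of the terminals may be chosen. It is a dynamic program over separators that are informed no later than in an optimal schedule. These separators depend on the unknown optimum, but we show that they can be drawn from a list of polynomial size that is computed in advance. We also obtain a $2$ approximation in time $2^{O(\OPT)}\poly(n)$.
\end{abstract}

\section{Introduction}

Information dissemination is the study of how quickly a message can spread through a network whose nodes can do only a little at a time. Its classical model is the \emph{telephone model} \cite{HHL88}. Time proceeds in rounds, and in each round every vertex that knows the message may pass it to one neighbor. A fast schedule must therefore use short paths and must also avoid queues at busy vertices.

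In \textbf{directed telephone multicast (DTM)}, we are given a digraph $G=(V,E)$, a root $r$ that initially holds the message, and a set $S\subseteq V\setminus\{r\}$ of $k$ terminals. Calls must follow the arcs, and the goal is to inform all terminals in the minimum number $\OPT$ of rounds. In \textbf{directed telephone $k$-multicast ($k$-DTM)}, the set $S$ may be larger, and it suffices to inform any $k$ of its members \cite{HKR24}. Thus DTM is the case $k=|S|$.

Directions make these problems much harder. Undirected multicast has an $O(\log k/\log\log k)$ approximation \cite{EK06b}. For DTM, the best known polynomial-time ratio is $O(k^\epsilon)$, and ratio $(1-\epsilon)\ln k$ is NP-hard even when $\OPT=O(\log k)$ \cite{KS26}.

Better ratios are possible on \emph{planar digraphs}. Kamali and Seyed-Javadi \cite{KS26} gave an $O(\log^2k)$ approximation for planar DTM by rounding a linear program along a hierarchy of separators. One logarithm is lost in spreading calls among vertices. The other is lost because the $O(\log k)$ levels of the hierarchy are informed one after another. They leave the following question open \cite[Section 6]{KS26}:
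\begin{quote}\centering
\emph{Does DTM in planar digraphs have an $O(\log k)$, or even an $O(1)$, approximation?}
\end{quote}
Their planar algorithm also needs to know which terminals must be informed, and they raise two further directions:
\begin{quote}\centering
\emph{Can the linear program be avoided, and can separators handle $k$-multicast?}
\end{quote}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\toprule
\textbf{Problem} & \textbf{Reference} & \textbf{Approximation}\\
\midrule
\textbf{DTM} & \cite{EK06a} (general digraphs) & $\widetilde O(\sqrt k)$\\
 & \cite{KS26} & $O(\log^2k)$\\
 & \textbf{This work} (Theorem \ref{thm:main}) & $\boldsymbol{2+\epsilon}$\\
\midrule
\textbf{$k$-DTM} & \cite{HKR24} (general digraphs) & $\widetilde O(\sqrt k)$\\
 & \cite{KS26} (general digraphs) & $O(k^\epsilon)$\\
 & \textbf{This work} (Theorem \ref{thm:main}) & $\boldsymbol{2+\epsilon}$\\
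\bottomrule
\end{tabular}
\caption{Polynomial-time approximations for telephone multicast in planar digraphs.}\label{tab:results}
\end{table}

\subsection{Our Contributions}

One algorithm answers all of these questions positively. Table \ref{tab:results} compares it with earlier work.

\begin{restatable}[Planar Multicast]{theorem}{thmMain}\label{thm:main}
For every fixed $\epsilon>0$, there is a deterministic polynomial-time $(2+\epsilon)$ approximation for $k$-DTM, and hence for DTM, in planar digraphs.
\end{restatable}

\noindent The algorithm uses only dynamic programming and Gaussian elimination over a small finite field. Together with the hardness above, the theorem shows that planar DTM is strictly easier to approximate than general DTM unless $\mathrm P=\mathrm{NP}$. Undirected planar graphs are covered as well, by replacing each edge with two opposite arcs.

When the optimum is small we prove the following, which is one of the two cases of Theorem \ref{thm:main}.

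\begin{restatable}[Short Schedules]{theorem}{thmShort}\label{thm:short}
There is a deterministic $2$ approximation for $k$-DTM in planar digraphs that runs in time $2^{O(\OPT)}\poly(n)$.
\end{restatable}

\noindent This also fails on general digraphs unless $\mathrm P=\mathrm{NP}$, since the hard instances of \cite{KS26} have $\OPT=O(\log k)$. We have not tried to optimize the exponents in the running times, which are large. The planar problem is NP-hard \cite{AKSS25}, and we do not know whether the factor $2$ can be improved.

\subsection{Overview and Intuition}

A planar digraph can be split in a balanced way by a few directed paths \cite{LT79,Tho04}. The algorithms of \cite{FM23,KS26} add such paths to the solution and recurse on the regions between them. We follow this outline, but choose the paths differently.

\paragraph{Directed Challenges.} A separator blocks the routes of the optimal schedule that cross it. This is harmless if each of its vertices is informed as early as in the optimum. However, a directed path can only pass the message downstream, so a vertex of the path may be informed much later than a crossing route needs it. The delay can be $\Theta(\OPT)$ at every level. Shortest paths from the root would cause no delay, but they may all leave a single vertex, which cannot call them all in time.

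\paragraph{Our Approach.} We take separators from an \emph{earliest-arrival forest}. A few vertices are declared \emph{obstacles}. An obstacle may only make the calls that it makes in a fixed optimal schedule, at the same times. Every other vertex is imagined to call all of its out-neighbors at once. Arrival times in this relaxed process are never later than in the optimum, so these separators delay nothing. Ranking a path by a starting offset plus its length is also how Hershkowitz, Huang, Jain and Korimilli \cite{HHJK26} keep lengths from accumulating over a planar separator hierarchy. Here the offsets come from the optimal schedule.

The algorithm does not know that schedule, so it tries all separators by dynamic programming, in the manner of Marx and Pilipczuk \cite{MP15}. As in \cite{Tho04}, extra splits keep every region bounded by $O(1)$ paths. Each side of a separator vertex gets its own budget of calls, which makes the two sides independent. This is the source of the factor $2$.

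\paragraph{Listing the Separators.} The main difficulty is the number of regions. A separator path depends on all obstacles created above it in the recursion, and remembering them would take quasi-polynomial time. We use instead that the path has at most $B=\OPT$ vertices and is a shortest path avoiding $f$ obstacles. By the theory of representative families, there are only $\binom{B+f}{f}\poly(n)$ such paths over \emph{all} choices of obstacles, and they can be listed.

It remains to keep $f$ small. We can afford $K\approx\epsilon B/\log k$ extra calls per vertex, since a root-to-terminal path leaves a separator only $O(\log k)$ times. So the obstacles need to be updated only once every $\log K$ levels, and $f=O(\log k/\log K)$. The two effects cancel:
\[
\binom{B+f}{f}\approx (K/\epsilon)^{O(\log k/\log K)}=k^{O(\log(1/\epsilon))}.
\]
If $B$ is too small for any extra calls, then $B=O(\epsilon^{-1}\log k)$. In that case the whole boundary of a region can serve as obstacles, and the list has size $2^{O(B)}\poly(n)$.

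\subsection{Related Work}

\paragraph{Telephone Multicast.} Approximation algorithms for undirected graphs were developed in \cite{Rav94,KP95,BGNS00,EK06b}. Directed broadcast, where all vertices are terminals, has an $O(\log n)$ approximation \cite{EK05}. Aminian, Kamali, Seyed-Javadi and Sumedha \cite{AKSS25} give constant ratios for undirected broadcast on cacti and on graphs of bounded pathwidth. Their ratio $2$ for cacti also comes from letting a vertex make two calls per round.

\paragraph{Planar Graphs.} Iglesias, Rajaraman, Ravi and Sundaram \cite{IRRS16} applied shortest path separators to multicommodity multicast in undirected planar graphs. In planar digraphs, separators give an $O(\log k)$ approximation for directed Steiner tree \cite{FM23} and bicriteria approximations for length-constrained network design \cite{CJ26,HHJK26}. Those results control total cost and path length, but not the number of calls at a vertex.

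\paragraph{Other Related Techniques.} Our list of paths is a representative family in the sense of Fomin, Lokshtanov, Panolan and Saurabh \cite{FLPS16}, and its size bound is the skew set-pairs inequality \cite{Fra82}. Replacement path coverings \cite{WY13,KP21} serve a similar purpose for fault-tolerant distances. We round budgets inside a shallow dynamic program as Lampis \cite{Lam14} does.

\section{Preliminaries}

This section fixes notation and proves the two standard tools that we need. Section \ref{sec:plans} gives the algorithm, and Sections \ref{sec:short} and \ref{sec:long} set its parameters for short and long schedules.

\subsection{Notation}

\paragraph{Schedules.} We assume that at least $k\ge1$ terminals are reachable from $r$. The first calls received by the vertices of a schedule form an out-arborescence rooted at $r$. If $\tau(v)$ is the round in which $v$ is informed, then $\tau(r)=0$, $\tau$ increases along arcs, and siblings have different values of $\tau$. Logarithms are base $2$, and we set $R:=\lceil\log(k+1)\rceil$. Note that $\OPT\le n$.

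\paragraph{Lightest Paths.} Number the arcs $e_1,e_2,\dots$ and give $e_i$ weight $1+2^{-i}$. The integer part of the weight of a path is its number of arcs, and different paths with the same ends have different weights. So \emph{lightest} paths are unique, and their subpaths are lightest.

\paragraph{The Triangulation.} We add two isolated vertices $d_1,d_2$ to $G$. We fix a simple plane triangulation $H$ on $V$ that contains the underlying graph of $G$ and has outer face $rd_1d_2$. To obtain it, triangulate the original graph and insert $d_1$ and then $d_2$ into a face at $r$. We also fix a spanning tree $Y$ of $H$, rooted at $r$.

\paragraph{Faces and Angles.} Let $X$ be a connected subgraph of $H$ that contains the outer triangle, and let $\Phi$ be a bounded face of $X$. The vertices of $H$ inside $\Phi$ are its \emph{interior} vertices. Its boundary is a closed walk, oriented with $\Phi$ on the left, and this walk determines $\Phi$. Each visit of the walk to a vertex is an \emph{angle} of $\Phi$, that is, the wedge between two consecutive edges of the walk. If an edge of $H$ inside $\Phi$ has an end on the boundary, it leaves that end through exactly one angle. Adding the edge to $X$ \emph{splits} this angle into two.

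\subsection{Representative Paths}

The next lemma is a form of the representative family computation of \cite{FLPS16}. We include a short proof.

\begin{lemma}[Path List]\label{lem:list}
Given integers $B,f\ge1$, in time polynomial in $n$ and $\binom{B+f}{f}$ one can compute a list $\cP$ of directed paths of $G$ with the following property. If $|Z|\le f$ and $P$ is a lightest path in $G-Z$ with at most $B$ vertices, then $P\in\cP$.
\end{lemma}
\begin{proof}
Identify the vertices with distinct elements of a prime field of size $O(n)$. To a path $P$ with at most $B$ vertices associate the polynomial
\[
q_P(y_1,\dots,y_f):=\prod_{i=1}^f\prod_{v\in P}(y_i-v).
\]
It is symmetric and has degree at most $B$ in each variable. Such polynomials form a space of dimension $\binom{B+f}{f}$, with one coordinate for each multiset $\{i_1,\dots,i_f\}$ of exponents. If $\prod_{v\in P}(y-v)=\sum_ic_iy^i$, then that coordinate of $q_P$ is $c_{i_1}\cdots c_{i_f}$.

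For $p=1,\dots,B$ we build lists $\cP_p(u,v)$ of $u$--$v$ paths with $p$ vertices, and $\cP$ is their union. For $p=1$ we take all one-vertex paths. For $p\ge2$, the candidates are the paths obtained by appending an arc $(v',v)$ to a member of some $\cP_{p-1}(u,v')$. We scan them by increasing weight. We keep a candidate if its polynomial is not in the span of those already kept in $\cP_p(u,v)$. Each list has size at most $\binom{B+f}{f}$, which gives the running time.

Let $P$ be a lightest path in $G-Z$ with $p\ge2$ vertices. Its prefix is also lightest, so by induction $P$ is a candidate. Every lighter candidate meets $Z$. Evaluate the polynomials at a tuple that lists $Z$, padded with the isolated vertex $d_1$. Those of the lighter candidates vanish and $q_P$ does not. Hence $P$ is kept.
\end{proof}

\subsection{Balanced Cuts}

A \emph{parent function} on a face $\Phi$ assigns to each interior vertex a neighbor in $H$, so that following parents always leads to the boundary. The \emph{leg} of a vertex is the path followed in this way up to the first boundary vertex. The leg of a boundary vertex has no edges. We use the following version of the fundamental cycle separator \cite{LT79}.

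\begin{lemma}[Balanced Cut]\label{lem:cut}
Let $\Phi$ have a parent function, and let $I$ be a set of $m\ge4$ interior vertices or of $m\ge4$ angles of $\Phi$. There is an edge $vv'$ of $H$ inside $\Phi$, not a parent edge, with the following properties.
\begin{enumerate}
\item \textbf{Balance}: Adding the legs of $v$ and $v'$ and the edge $vv'$ divides $\Phi$ into two faces. Each has at most $2m/3+1$ members of $I$ as interior vertices or as unsplit angles.
\item \textbf{Disjointness}: If $I$ consists of angles, then the two legs share no interior vertex of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding all parent edges to $X$ leaves $\Phi$ a single face, now without interior vertices. Call the other edges of $H$ inside $\Phi$ \emph{chords}. Each chord divides a face when it is added. So the triangles of $H$ in $\Phi$, joined across chords, form a tree $\Gamma$ of maximum degree at most $3$.

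Assign each vertex in $I$ to a triangle containing it, or each angle in $I$ to a triangle with a corner in that angle. A triangle receives at most three members. Choose a triangle $\Delta$ such that every component of $\Gamma-\Delta$ receives at most $m/2$. The heaviest component receives at least $(m-3)/3>0$. Let $vv'$ be the chord between that component and $\Delta$. Then both components of $\Gamma-vv'$ receive at least one member, and at most $m-(m-3)/3=2m/3+1$.

Adding all parent edges and $vv'$ creates two faces, made of the triangles of these two components. The parent edges off the two legs form pendant trees, so deleting them does not merge faces. An interior vertex or unsplit angle of one of the faces has its assigned triangle in that face. This proves the first property.

If the legs share an interior vertex, then $vv'$ and some parent edges form a cycle whose vertices are all interior. The graph $X$ lies outside this cycle, since it is connected and contains the outer triangle. The triangles inside the cycle form a component of $\Gamma-vv'$, and none of them touches the boundary of $\Phi$. That component received no angle, a contradiction.
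\end{proof}

\section{Searching Over Separator Hierarchies}\label{sec:plans}

We first define the hierarchies that the algorithm searches, which we call plans. We then show that a best plan can be found efficiently and gives a short schedule. Finally, we derive a hierarchy from an optimal schedule.

\subsection{Algorithm}

The algorithm has as parameters a guess $B$ for $\OPT$, a number $f$, a depth $D$, and a budget scheme.

\begin{definition}[Budget Scheme]
A \textbf{budget scheme} consists of a finite set $\cB$ of nonnegative integer vectors, two vectors $\beta'\le\beta$ in $\cB$, and a nonnegative integer \textbf{price} vector $\chi(a)$ for each $a\in\{1,\dots,B\}$. Vectors are compared coordinatewise.
\end{definition}

\paragraph{Step 1: Listing Paths.} We compute the list $\cP$ of Lemma \ref{lem:list} for $B$ and $f$.

\paragraph{Step 2: Finding a Best Plan.} A \emph{region} is a face $\Phi$, given by its boundary walk, with three kinds of annotation. Each boundary vertex $v$ has a \emph{label} $t(v)\in\{0,\dots,B\}\cup\{\infty\}$. Each angle $\alpha$ has a \emph{budget} $b(\alpha)\in\cB$. Some angles are \emph{marked}. The \emph{initial region} is the inside of the outer triangle. It has $t(r)=0$ and $t(d_1)=t(d_2)=\infty$, and its three angles are marked and have budget $\beta$.

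\begin{definition}[Operations]\label{def:ops}
The following \textbf{operations} may be applied to a region.
\begin{itemize}
\item \textbf{Call.} Choose a path $(x_1,\dots,x_p)\in\cP$ of interior vertices, an arc $(u,x_1)\in E$ from a boundary vertex, and an integer $t(x_1)$ with $t(u)<t(x_1)\le B-p+1$. Add the edge $ux_1$ and the path, and set $t(x_i)=t(x_1)+i-1$. We say that $u$ \emph{places} this call, with \emph{wait} $t(x_1)-t(u)$.
\item \textbf{Fence.} Choose a path $(u,y_1,\dots,y_p)$ of $Y$ with $u$ on the boundary and all $y_i$ interior. Add it, and set $t(y_i)=\infty$.
\item \textbf{Cut.} Add an edge of $H$ inside the region with both ends on the boundary. This gives two regions.
\end{itemize}
A call or fence splits one angle, and a cut splits two. When $\alpha$ is split into $\alpha'$ and $\alpha''$, both are marked, and the operation chooses their budgets subject to
\begin{equation}\label{eq:budget}
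b(\alpha')+b(\alpha'')+\chi\le b(\alpha).
\end{equation}
Here $\chi=\chi(a)$ for a call with wait $a$, and $\chi=0$ otherwise.

A call or fence also creates one marked angle at its last vertex and two unmarked angles at each other new vertex. These angles and the three initial ones are \textbf{original}. Original angles have budget $\beta$, with one exception. At each of the vertices $x_1,\dots,x_{p-1}$ of a call, one of the two angles, chosen by the operation, has budget $\beta'$.
\end{definition}

\noindent Calls are the paths that carry the message. Fences and cuts only delimit regions. Every angle descends, by repeated splitting, from a unique original angle at the same vertex. We count an angle among its own descendants.

\begin{definition}[Plan]
A \textbf{plan} is a rooted tree of regions whose root is the initial region. The children of each non-leaf result from one operation on it. Every branch has at most $D$ operations, and every region has at most $116$ marked angles. The \textbf{value} of a plan is the number of terminals on the paths $(x_1,\dots,x_p)$ of its calls.
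\end{definition}

\noindent We compute a plan of maximum value by dynamic programming.

\paragraph{Step 3: Scheduling the Plan.} The two regions made by a cut have disjoint interiors, so a plan adds each vertex at most once. A call can only be placed by a vertex with a finite label, which is $r$ or lies on an earlier call. Hence the arcs of all calls form an out-arborescence $F$ rooted at $r$. Once informed, a vertex of $F$ first informs its successor on its own path, if it has one. It then informs the first vertices of the calls that it places, in order of nondecreasing wait.

\begin{algorithm}[h]
\caption{Planar Multicast}\label{alg:main}
\begin{algorithmic}[1]
\For{$B=1,\dots,n$}
\State Choose $f$, $D$ and a budget scheme as in Section \ref{sec:short} or Section \ref{sec:long}
\State Compute the list $\cP$ and a plan of maximum value
\If{the value is at least $k$} \Return the schedule of the plan
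\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Running Time and Length Analysis}

A \emph{side} of a region is the part of its boundary walk between two consecutive marked angles. An unmarked angle is an original angle between two consecutive edges of one call or fence. So each side is a single edge or runs along the edges added by one call or fence.

\begin{lemma}[Finding a Best Plan]\label{lem:dp}
A plan of maximum value can be found in time polynomial in $n$, $D$, $|\cP|$ and the size of the budget scheme, times $2^{O(B)}$ if $\beta'\ne\beta$.
\end{lemma}
\begin{proof}
A side and its labels are determined by the following data: the edge, call path or fence that it follows, the attaching vertex $u$, the ends and direction of the side, and two labels. This gives $(|\cP|+1)\poly(n)$ possibilities. The budgets of its unmarked angles are forced if $\beta'=\beta$, and have at most $2^B$ possibilities otherwise. A region has at most $116$ sides and marked angles. So the number of regions, and the number of operations on each, obey the stated bound.

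A region determines its interior and the operations available on it. For each region and each number of remaining operations, we compute by memoized recursion the largest number of terminals that later calls can add. Stopping gives $0$. A call gives the number of terminals on its path plus the value of the new region. A fence gives the value of the new region, and a cut gives the sum of the two values. We allow only operations whose resulting regions have at most $116$ marked angles.
\end{proof}

\begin{lemma}[Schedule Length]\label{lem:length}
In any plan, the prices of the calls placed by one vertex sum to at most $\beta+\beta'$. Moreover, let $\lambda\ge1$ and $\mu\ge0$, and suppose that for each $a\in\{1,\dots,B\}$ every vertex places at most $\lambda a+\mu-1$ calls with wait at most $a$. Then the schedule takes at most $\lambda B+\mu D$ rounds.
\end{lemma}
\begin{proof}
By \eqref{eq:budget} and induction, the prices of the calls placed through the descendants of $\alpha$ sum to at most $b(\alpha)$. A vertex of $F$ has either one original angle, with budget $\beta$, or two, with budgets $\beta$ and $\beta'$. This gives the first claim.

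Follow the path of $F$ from $r$ to a vertex $v$. An arc within a call path takes one round and raises the label by $1$. The attaching arc of a call with wait $a$ takes at most $1+(\lambda a+\mu-1)$ rounds and raises the label by $a$. The boundary of a region contains only initial vertices and vertices added on its own branch. So the calls met on the way to $v$ lie on one branch of the plan, and there are at most $D$ of them. Thus $v$ is informed by round $\lambda t(v)+\mu D\le\lambda B+\mu D$.
\end{proof}

\subsection{Tracing an Optimal Schedule}\label{sec:trace}

It remains to show that a plan of value $k$ exists when $B=\OPT$. Fix an optimal schedule, with arborescence $T^*$ and times $\tau\le B$. Fix $k$ terminals of $T^*$ and call them \emph{targets}. We build a tree of operations from $T^*$, called the \emph{trace}. For now we ignore budgets, the depth bound and membership in $\cP$. Sections \ref{sec:short} and \ref{sec:long} supply these.

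\begin{definition}[Arrival Time]
Let $Z\subseteq V$ be a set of \textbf{obstacles} with $r\in Z$. A \textbf{$Z$-route} is a directed path of $G$ that starts with an arc $(z,x)$ of $T^*$, where $z\in Z$, and has no other vertex in $Z$. It arrives at time $\tau(x)$ plus its number of further arcs. For $v\notin Z$, the \textbf{arrival time} $\varphi_Z(v)$ is the earliest arrival of a $Z$-route to $v$, or $\infty$ if there is none. The vertex $v$ is \textbf{live} if $\varphi_Z(v)\le B$ and \textbf{dead} otherwise.
\end{definition}

\noindent The \emph{best} route to $v$ is the unique one minimizing $\tau(x)$ plus its weight. It arrives at time $\varphi_Z(v)$. Its prefixes are best routes, and its subpaths that omit $z$ are lightest in $G-Z$. Extending a route and removing cycles shows that
\begin{equation}\label{eq:triangle}
\varphi_Z(v)\le\varphi_Z(u)+\ell\qquad\text{whenever $G-Z$ has a $u$--$v$ path with $\ell$ arcs.}
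\end{equation}

\begin{lemma}[Arrival Times Are Early]\label{lem:early}
Let $v\notin Z$.
\begin{enumerate}
\item If $v\in T^*$, then $\varphi_Z(v)\le\tau(v)$. In particular, $v$ is live.
\item If $r\in Z'\subseteq Z$, then $\varphi_{Z'}(v)\le\varphi_Z(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path of $T^*$ to $v$, from its last vertex in $Z$ onward, is a $Z$-route. Since $\tau$ increases along arcs, it arrives by time $\tau(v)$. For the second claim, let the best $Z$-route to $v$ start with $(z,x)$. The first claim gives $\varphi_{Z'}(x)\le\tau(x)$. The rest of the route avoids $Z'$, so \eqref{eq:triangle} applies.
\end{proof}

\paragraph{Growing Legs.} The trace is built in \emph{steps}, each acting on one region with one obstacle set $Z$. We require three things of $Z$. It contains $r$. It contains the obstacles of all earlier steps on the same branch. It consists of initial vertices and of vertices added by those steps. In particular, no obstacle is interior.

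At the start of a step we define parents for the interior vertices. The parent of a live vertex is its predecessor on its best route, and the parent of a dead vertex is its parent in $Y$. From a live vertex, parents lead through live vertices toward $Z$. From a dead vertex, they lead up $Y$ until a live or boundary vertex is met. So this is a parent function. Read from the boundary, a leg consists of a run of live interior vertices followed by a run of dead ones, either of which may be empty.

To \emph{grow} a leg, take the part of it that has not been added yet. Add its live run by a call with labels $\varphi_Z$, and then its dead run by a fence. A call placed by $u$ is \emph{borrowed} if $u\in Z$ and \emph{extra} otherwise.

\begin{lemma}[Growing Legs]\label{lem:legs}
Every call of the trace satisfies the conditions on arcs and labels in Definition \ref{def:ops}. Its path has at most $B$ vertices and is lightest in $G-Z$. The borrowed calls placed by any one vertex have distinct waits.
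\end{lemma}
\begin{proof}
Let $u$ place the call $(x_1,\dots,x_p)$. Then $(u,x_1,\dots,x_p)$ is a final segment of the best route to $x_p$. So it is a path of $G$, the labels of the $x_i$ are consecutive integers in $[1,B]$, and $(x_1,\dots,x_p)$ is lightest in $G-Z$. We must check that $t(u)<t(x_1)$. Unless $u=r$, the vertex $u$ was added on the same branch with an obstacle set $Z'\subseteq Z$, and $t(u)=\varphi_{Z'}(u)$ if this value is at most $B$.

If $u\notin Z$, then Lemma \ref{lem:early} gives $\varphi_{Z'}(u)\le\varphi_Z(u)=t(x_1)-1$, as required.

If $u\in Z$, then $(u,x_1)$ is an arc of $T^*$ and $t(x_1)=\tau(x_1)$. Lemma \ref{lem:early}, or $t(r)=0$, gives $t(u)\le\tau(u)<\tau(x_1)$. The wait is $\tau(x_1)-t(u)$. Each $x_1$ is added only once, and the children of $u$ in $T^*$ have different times. So these waits are distinct.
\end{proof}

\paragraph{The Steps.} To \emph{balance} a set $I$, take the edge $vv'$ of Lemma \ref{lem:cut}, grow the legs of $v$ and $v'$, and cut along $vv'$. Starting from the initial region, the trace treats each region as follows.
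\begin{enumerate}
\item If no target is interior, it stops.
\item Otherwise, if there are more than $84$ marked angles, it makes an \emph{angle step}, which balances the marked angles.
\item Otherwise it makes a \emph{target step}. This either grows the leg of one interior target, or balances the interior targets. The second option requires at least four of them.
\end{enumerate}
The choices left open are the obstacle sets and the option taken in a target step.

\begin{lemma}[Trace]\label{lem:trace}
For any such choices, the following hold.
\begin{enumerate}
\item A step has at most five operations, at most two of which are calls, and it produces at most two regions.
\item A region has at most $100$ marked angles when a step starts, and at most $116$ at all times.
\item Every angle step directly follows a target step on its branch.
\item Every target step reduces the number of interior targets. The trace is finite, and all $k$ targets lie on its calls.
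\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds by definition. A call or fence creates three marked angles and a cut creates four, so a step creates at most $4\cdot3+4=16$. The initial region has three. A target step starts with at most $84$ marked angles and ends with at most $100$. An angle step starting with $m\le100$ never has more than $116$. By Lemma \ref{lem:cut}, it ends with at most $2m/3+1+16<84$ in each region. The second and third items follow by induction.

A target step reduces the number of interior targets because $2m/3+1<m$ for $m\ge4$. With the third item, this shows that the trace is finite. Every target is interior to the initial region and to no leaf region, so some operation adds it. It is live at that moment by Lemma \ref{lem:early}, so the operation is a call.
\end{proof}

\section{Short Schedules}\label{sec:short}

In this section we prove Theorem \ref{thm:short}. Here a budget records exactly which waits are still available. We set
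\[
f:=100(B+1),\qquad D:=10k,\qquad \cB:=\{0,1\}^B.
\]
The price $\chi(a)$ is the $a$th unit vector, $\beta$ is the all-ones vector, and $\beta':=\beta-\chi(1)$.

\begin{lemma}[Short Plans Are Fast]\label{lem:shortfast}
With these parameters, a best plan is found in time $2^{O(B)}\poly(n)$, and the schedule of any plan takes at most $2B$ rounds.
\end{lemma}
\begin{proof}
We have $\binom{B+f}{f}\le2^{B+f}=2^{O(B)}$, so Lemmas \ref{lem:list} and \ref{lem:dp} give the running time. Since $\beta+\beta'=(1,2,\dots,2)$, a vertex places at most $2a-1$ calls with wait at most $a$. Apply Lemma \ref{lem:length} with $\lambda=2$ and $\mu=0$.
\end{proof}

\begin{lemma}[Short Plan Exists]\label{lem:shortexists}
With these parameters and $B=\OPT$, there is a plan of value at least $k$.
\end{lemma}
\begin{proof}
Let every target step grow a single leg. Let the obstacles of a step be the three initial vertices and all vertices added earlier on its branch. By Lemma \ref{lem:trace}, a branch has at most $2k$ steps and hence at most $D$ operations. We show that the trace can be given budgets and that its paths lie in $\cP$.

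\emph{Budgets.} The two legs of an angle step share no interior vertex, by Lemma \ref{lem:cut}. So every call is placed by a vertex that was on the boundary when its step started, and all calls are borrowed. By Lemma \ref{lem:legs}, the calls of each vertex have distinct waits. Give each non-original angle the sum of the prices of the calls placed through its descendants, which is a vector in $\cB$. If a vertex of a call has two original angles, at most one of them has a descendant through which a call with wait $1$ is placed. Give $\beta'$ to an original angle that has none. Then \eqref{eq:budget} holds everywhere.

\emph{Paths.} Consider a call $P=(x_1,\dots,x_p)$ in a step with obstacles $Z$. Let $\Phi$ be the region at the start of the step, and let $Z_0$ be the set of its boundary vertices with finite labels. Each of the at most $100$ sides has at most $B+1$ such vertices, so $|Z_0|\le f$. By Lemma \ref{lem:list}, it suffices to show that $P$ is lightest in $G-Z_0$.

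Suppose that $Q$ is a lighter $x_1$--$x_p$ path in $G-Z_0$. It has at most $p-1$ arcs. Since $P$ is lightest in $G-Z$, the path $Q$ meets $Z$, so it leaves the interior of $\Phi$. Its first non-interior vertex $y$ is a boundary vertex with label $\infty$, and $y$ is not one of the isolated vertices $d_1,d_2$. So $y$ was added by a fence, as a dead vertex for some obstacle set $Z'\subseteq Z$. The part of $Q$ up to $y$ avoids $Z'$. By \eqref{eq:triangle} and Lemma \ref{lem:early},
\[
\varphi_{Z'}(y)\le\varphi_{Z'}(x_1)+p-1\le\varphi_Z(x_1)+p-1=t(x_p)\le B.
\]
This contradicts that $y$ was dead.
\end{proof}

\thmShort*
\begin{proof}
Run Algorithm \ref{alg:main} with these parameters. By Lemma \ref{lem:shortexists}, it stops at some $B\le\OPT$. Lemma \ref{lem:shortfast} then gives both bounds.
\end{proof}

\section{Long Schedules}\label{sec:long}

We now handle large $B$ in polynomial time. Fix $\epsilon\in(0,1]$ and set
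\[
D:=50R,\qquad K:=\lfloor\epsilon B/D\rfloor.
\]
In this section we assume $K\ge4$. Set
\[
g:=\lfloor\log K\rfloor-1,\qquad f:=100\lceil10R/g\rceil.
\]

A budget now records approximately how many calls may have wait below each of a few thresholds. Let $a_j:=(1+\epsilon)^jK$ for $j=0,\dots,J$, where $J$ is least with $a_J\ge B$. Let $\chi(a)_j$ be $1$ if $a\le a_j$ and $0$ otherwise. With $\eta:=\epsilon/(2D)$, let
\[
\Lambda:=\{0\}\cup\{\lfloor(1+\eta)^i\rfloor:i=0,1,\dots\}.
\]
Rounding a nonnegative integer up to $\Lambda$ multiplies it by at most $1+\eta$. Let $\beta_j$ be the largest element of $\Lambda$ that is at most $(1+\epsilon)(a_j+K)$. Finally, set $\beta':=\beta$ and $\cB:=\{b\in\Lambda^{J+1}:b\le\beta\}$.

\subsection{Running Time and Length Analysis}

\begin{lemma}[Long Plans Are Fast]\label{lem:longfast}
With these parameters and fixed $\epsilon$, a best plan is found in polynomial time, and the schedule of any plan takes at most $(2+15\epsilon)B$ rounds.
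\end{lemma}
\begin{proof}
Since $K\ge4$, we have $(\log K)/3\le g\le K$, so $f=O(1+R/\log K)$. Also $B\le100KR/\epsilon$ and $f\ge1000R/g$, so $B/f\le K^2/\epsilon$. Therefore
\[
\log\binom{B+f}{f}\le f\log\bigl(e(1+B/f)\bigr)
=O\Bigl(\Bigl(1+\frac R{\log K}\Bigr)\Bigl(\log K+\log\frac1\epsilon\Bigr)\Bigr)
=O\Bigl(\log n\cdot\log\frac2\epsilon\Bigr).
\]
So $\cP$ is computed in polynomial time. Each coordinate of a budget takes $O(\epsilon^{-1}\log^2n)$ values. Since $B/K\le100R/\epsilon$, there are $O(\epsilon^{-1}\log(2R/\epsilon))$ coordinates. For fixed $\epsilon$ this gives $|\cB|=2^{O((\log\log n)^2)}$. As $\beta'=\beta$, Lemma \ref{lem:dp} gives a polynomial running time.

For the length, fix $a\le B$ and let $j$ be least with $a\le a_j$. Then $a_j\le(1+\epsilon)a+K$. By the first part of Lemma \ref{lem:length}, the number of calls with wait at most $a$ placed by one vertex is at most
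\[
2\beta_j\le2(1+\epsilon)(a_j+K)\le2(1+\epsilon)^2a+8K.
\]
We may thus take $\lambda=2(1+\epsilon)^2$ and $\mu=9K$ in that lemma. The schedule takes at most $2(1+\epsilon)^2B+9KD\le(2+15\epsilon)B$ rounds.
\end{proof}

\subsection{Charging Calls to Epochs}

Let $B=\OPT$. In the trace, let a target step balance the interior targets whenever there are at least four of them.

The steps form a tree in which each step has at most two children. A step whose depth in this tree is divisible by $g$ \emph{opens an epoch}. The epoch consists of that step and its descendants fewer than $g$ levels below it. When a step opens an epoch, we add to $Z$ the vertices of all marked angles of its region. At all other steps $Z$ is inherited unchanged. The first step has depth $0$ and obstacles $\{r,d_1,d_2\}$. These sets meet the requirements of Section \ref{sec:trace}.

\begin{lemma}[Few Obstacles]\label{lem:obstacles}
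Every branch of the trace has at most $D$ operations, and every call path belongs to $\cP$.
\end{lemma}
\begin{proof}
Let $m$ be the number of interior targets. Balancing the targets replaces $m-3$ by at most $\frac23(m-3)$, and $m$ never increases along a branch. Since $(4/9)^Rk<1$, a branch balances the targets at most $2R$ times. It then has at most three further target steps. By Lemma \ref{lem:trace}, it has at most $2(2R+3)\le10R$ steps and $50R=D$ operations.

A branch therefore meets at most $\lceil10R/g\rceil$ epochs, and each adds at most $100$ obstacles. So $|Z|\le f$ at every step. By Lemmas \ref{lem:legs} and \ref{lem:list}, all call paths belong to $\cP$.
\end{proof}

For an angle $\alpha$, let $c(\alpha)$ be the sum of the prices of the calls placed through its descendants.

\begin{lemma}[Few Calls per Angle]\label{lem:calls}
Every angle $\alpha$ of the trace has $c(\alpha)_j\le a_j+K$ for all $j$.
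\end{lemma}
\begin{proof}
It suffices to consider an original angle $\alpha$, say at $u$. The borrowed calls of $u$ have distinct positive integer waits by Lemma \ref{lem:legs}. So they contribute at most $a_j$.

We claim that all extra calls through descendants of $\alpha$ occur in the epoch in which $\alpha$ is split. Any other call through a descendant of $\alpha$ occurs in a later epoch on a branch below this split. The region that opens that epoch has a proper descendant of $\alpha$ among its angles. That angle is marked, so $u$ is an obstacle throughout the epoch and the call is borrowed. This proves the claim. An epoch has fewer than $2^g$ steps, and hence fewer than $2^{g+1}\le K$ calls.
\end{proof}

\begin{lemma}[Long Plan Exists]\label{lem:longexists}
With the parameters of this section and $B=\OPT$, there is a plan of value at least $k$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:legs}, \ref{lem:trace} and \ref{lem:obstacles}, we only need to give budgets to the trace. Define $\hat b$ from the leaves upward. If $\alpha$ is never split, let $\hat b(\alpha)=0$. If it is split into $\alpha'$ and $\alpha''$ by an operation of price $\chi$, let $\hat b(\alpha)$ be $\hat b(\alpha')+\hat b(\alpha'')+\chi$ with each coordinate rounded up to $\Lambda$.

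The splits along a chain of descendants lie on one branch, so there are at most $D$ of them. Induction gives
\[
\hat b(\alpha)\le(1+\eta)^Dc(\alpha)\le e^{\epsilon/2}c(\alpha)\le(1+\epsilon)c(\alpha).
\]
By Lemma \ref{lem:calls}, $\hat b(\alpha)_j$ is an element of $\Lambda$ that is at most $(1+\epsilon)(a_j+K)$. Hence $\hat b(\alpha)\le\beta$, and $\hat b(\alpha)\in\cB$. Give each non-original angle the budget $\hat b(\alpha)$, and each original angle the budget $\beta$. Then \eqref{eq:budget} holds at every split.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\thmMain*
\begin{proof}
We may assume $\epsilon\le1$. Run Algorithm \ref{alg:main}. For each $B$, use the parameters of Section \ref{sec:long} if $B\ge200R/\epsilon$, which is the condition $K\ge4$. Otherwise use those of Section \ref{sec:short}. In the latter case $2^{O(B)}=(k+1)^{O(1/\epsilon)}$. So by Lemmas \ref{lem:shortfast} and \ref{lem:longfast}, every iteration takes polynomial time.

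By Lemmas \ref{lem:shortexists} and \ref{lem:longexists}, the algorithm stops at some $B\le\OPT$. Its schedule informs at least $k$ terminals, and by Lemmas \ref{lem:shortfast} and \ref{lem:longfast} it takes at most $(2+15\epsilon)\OPT$ rounds. Replacing $\epsilon$ by $\epsilon/15$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKSS25} A. Aminian, S. Kamali, S.-M. Seyed-Javadi, and Sumedha. On the complexity of telephone broadcasting: from cacti to bounded pathwidth graphs. arXiv:2501.12316, 2025.

\bibitem{BGNS00} A. Bar-Noy, S. Guha, J. Naor, and B. Schieber. Message multicasting in heterogeneous networks. \emph{SIAM Journal on Computing}, 2000.

\bibitem{CJ26} C. Chekuri and R. Jain. Length-constrained network design in planar digraphs. arXiv:2607.25811, 2026.

\bibitem{EK05} M. Elkin and G. Kortsarz. A combinatorial logarithmic approximation algorithm for the directed telephone broadcast problem. \emph{SIAM Journal on Computing}, 2005.

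\bibitem{EK06a} M. Elkin and G. Kortsarz. An approximation algorithm for the directed telephone multicast problem. \emph{Algorithmica}, 2006.

\bibitem{EK06b} M. Elkin and G. Kortsarz. Sublogarithmic approximation for telephone multicast. \emph{Journal of Computer and System Sciences}, 2006.

\bibitem{FLPS16} F. V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{Journal of the ACM}, 2016.

\bibitem{Fra82} P. Frankl. An extremal problem for two families of sets. \emph{European Journal of Combinatorics}, 1982.

\bibitem{FM23} Z. Friggstad and R. Mousavi. An $O(\log k)$-approximation for directed Steiner tree in planar graphs. In \emph{ICALP}, 2023.

\bibitem{HKR24} D. Hathcock, G. Kortsarz, and R. Ravi. The telephone $k$-multicast problem. arXiv:2410.01048, 2024.

\bibitem{HHL88} S. M. Hedetniemi, S. T. Hedetniemi, and A. L. Liestman. A survey of gossiping and broadcasting in communication networks. \emph{Networks}, 1988.

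\bibitem{HHJK26} D. E. Hershkowitz, R. Z. Huang, R. Jain, and M. Korimilli. A little length slack goes a long way in planar length-constrained network design. arXiv:2611.17201, 2026.

\bibitem{IRRS16} J. Iglesias, R. Rajaraman, R. Ravi, and R. Sundaram. Plane gossip: approximating rumor spread in planar graphs. arXiv:1612.01492, 2016.

\bibitem{KS26} S. Kamali and S.-M. Seyed-Javadi. Approximation algorithms for directed telephone multicast. arXiv:2610.27422, 2026.

\bibitem{KP21} Karthik C. S. and M. Parter. Deterministic replacement path covering. In \emph{SODA}, 2021.

\bibitem{KP95} G. Kortsarz and D. Peleg. Approximation algorithms for minimum-time broadcast. \emph{SIAM Journal on Discrete Mathematics}, 1995.

\bibitem{Lam14} M. Lampis. Parameterized approximation schemes using graph widths. In \emph{ICALP}, 2014.

\bibitem{LT79} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics}, 1979.

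\bibitem{MP15} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{ESA}, 2015.

\bibitem{Rav94} R. Ravi. Rapid rumor ramification: approximating the minimum broadcast time. In \emph{FOCS}, 1994.

\bibitem{Tho04} M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{Journal of the ACM}, 2004.

\bibitem{WY13} O. Weimann and R. Yuster. Replacement paths and distance sensitivity oracles via fast matrix multiplication. \emph{ACM Transactions on Algorithms}, 2013.

\end{thebibliography}

\end{document}
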